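# Asymmetries of Service from First Moments: A Short Proof of Inverted-U Throughput

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daw and Yom-Tov model a customer-agent interaction as a two-sided Hawkes cluster. They prove that a super-linear agent slowdown makes throughput an inverted-U function of concurrency, while a linear or sub-linear slowdown does not. Their proof passes through Dyck paths, a parking function decomposition, and two limiting cluster durations. We show that these steps can all be removed. By a classical estimate, which we prove in a few lines, the mean duration is within a constant factor of the first moment of the response kernel. The theorem follows at once, as a necessary and sufficient condition and with no regularity assumed of the slowdown. The same estimate proves the companion U-shape theorem for interdependence, and it extends to a directional model for which their paper gives simulation evidence. We also give short, separate proofs of the decomposition and limit theorems.

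## 1. Introduction

Consider an agent who holds several support chats at once. Each added chat puts one more service in progress, but it also delays the agent's replies in all the others. The customers, meanwhile, write at their own speed. With few chats open, the agent mostly waits for the customers, and with many open, the customers mostly wait for the agent. One therefore expects the rate of completed services to rise and then fall, provided that the agent's delays grow quickly enough.

Daw and Yom-Tov (2024), henceforth DY, turn this expectation into a theorem for a model in which every message can prompt further messages. Their main result (DY, Theorem 3) establishes the inverted-U shape of throughput. Its companion (DY, Theorem 4) shows that the best attainable throughput is U-shaped in the customer's share of the work.

### 1.1. The Question and Its Context

At concurrency $\mathcal K$, the throughput is $\mathcal K/\mathrm E[\tau(\mathcal K)]$, where $\tau(\mathcal K)$ is the duration of one interaction. This mean is hard to compute, and DY reach it by first describing the law of the entire cluster. Their argument has five stages:

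1. A Dyck path law for the numbers of responses (their Lemma 1).
2. A parking function construction of the cluster (their Theorem 1).
3. A coupling across time scales, with two limiting durations (their Theorem 2).
4. Bounds on the mean duration in terms of those limits (their Proposition 3).
5. Limits of the resulting bounds on the throughput.

For the U-shape, they add a convex optimization and an analysis of marked Hawkes clusters.

We ask how much of this the two shapes require. Both are defined by limits equal to zero or infinity, so it is enough to know the mean duration up to a constant factor. Let $m_1$ and $m_2$ be the first moments of the two sides' response functions, $\rho<1$ their total mass, and $h$ the agent's slowdown. Then

$$
m_1+m_2h(\mathcal K)\;\le\;\mathrm E[\tau(\mathcal K)]\;\le\;\frac{m_1+m_2h(\mathcal K)}{1-\rho}.
$$

These bounds hold because a maximum of non-negative terms lies between its first term and the sum of its terms. That one observation replaces the first four stages above.

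### 1.2. Organization and Contributions

After a review of earlier work in Section 2, the paper has two parts.

**Part I (The Individual Interaction):** Section 3 defines the model, and Section 4 states the duration estimate (Lemma 1). Section 4 also recovers DY's Theorems 1 and 2 (Propositions 1 and 2), although neither of our theorems relies on them.

**Part II (The Agent's Performance):** Section 5 gives the inverted-U theorem (Theorem 1) and its directional extension (Proposition 3). Section 6 gives the U-shape theorem (Theorem 2).

Section 7 concludes, and the proofs are in the appendix. The whole proof of the main theorem consists of Appendices A.1 and B.1.

## 2. Background and Related Literature

### 2.1. Durations of Hawkes Clusters

Hawkes (1971) introduced self-exciting processes, and Hawkes and Oakes (1974) gave their branching description. Daw et al. (2020) applied Hawkes clusters to service conversations.

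The duration estimate that we use is not new. Its upper half is in Hawkes and Oakes (1974, p. 502), as Graham (2021) recalls, and it also follows from the total birth time bound of Chen (2021). Møller and Rasmussen (2005) bound the mean duration from both sides by splitting the cluster at its first generation, and we follow that idea. For a single exponential kernel, Daw and Goel (2026) compute the mean exactly, starting from DY's decomposition. Their formula does not cover two sides that operate on different time scales.

DY themselves write down the upper bound, and a lower bound based on one response, when proving their stability result (their Proposition 1). They use these only to decide whether the mean is finite, and they set the upper bound aside as insensitive to the synchronicity parameter. In fact it depends on that parameter through the agent's mean response time. Our contribution is to show that this dependence already determines both shapes.

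### 2.2. Parking Functions and Trees

Daw (2023) first connected Hawkes clusters with parking functions, and DY found a second connection that works in the original time scale. The breadth-first correspondence between trees and parking functions is classical (Foata and Riordan 1974, Chassaing and Marckert 2001). Our proof of Proposition 1 combines that correspondence with the Poisson weights used by DY, so that a single calculation gives both the cluster size and the parking function.

## 3. Defining the Interaction Model and the Shapes of Performance

Side 1 is the customer and Side 2 is the agent. Fix measurable response functions $g_1,g_2:[0,\infty)\to[0,\infty)$ and a synchronicity parameter $\eta>0$, and put

$$
g(t)=g_1(t)+\eta\,g_2(\eta t),\qquad \rho_s=\int_0^\infty g_s(t)\,\mathrm dt,\qquad m_s=\int_0^\infty t\,g_s(t)\,\mathrm dt .
$$

**Definition 1 (Two-Sided Hawkes Cluster).** The interaction begins with a contribution at $\tau_0=0$. Later contributions $\tau_1<\tau_2<\cdots$ occur with conditional intensity $\sum_{i:\tau_i<t}g(t-\tau_i)$. The *size* $N$ is the number of contributions, and the *duration* $\tau$ is the last epoch.

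**Assumption 1 (Stable, Two-Sided Service).** We have $\rho_1,\rho_2>0$, $\rho:=\rho_1+\rho_2<1$, and $m_1,m_2<\infty$.

We impose this throughout. It is DY's stability assumption together with the requirement that both sides take part, which DY use in asserting that their two limiting durations have positive means. It implies $m_1,m_2>0$, and a change of variable gives

$$
\int_0^\infty g(t)\,\mathrm dt=\rho,\qquad m:=\int_0^\infty t\,g(t)\,\mathrm dt=m_1+\frac{m_2}{\eta}.
$$

Like DY, we start from the standard branching form of Definition 1.

**Remark 1 (Branching Description; Hawkes and Oakes 1974).** The cluster can be generated as follows. Every contribution independently receives a $\mathsf{Pois}(\rho)$ number of direct responses. Each response follows its parent after an independent delay with density $g/\rho$, and hence with mean $m/\rho$. We list the responses to a contribution in the order in which their delays are drawn, which need not be chronological. The resulting tree is almost surely finite, because $\mathrm E[N]=\sum_{k\ge0}\rho^k<\infty$.

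We also use DY's two classes of shapes.

**Definition 2 (Inverted-U and U Shapes).** A positive, finite function on an open interval belongs to $\mathcal N_\cap$ if it tends to $0$ at both ends of the interval. It belongs to $\mathcal N_\cup$ if it tends to $\infty$ at both ends.

## 4. Analyzing the Cluster Through Its Response Tree

### 4.1. Bounding the Mean Duration

The following lemma is the only probabilistic input to our two theorems.

**Lemma 1.** *For every $\eta>0$, we have $m\le \mathrm E[\tau]\le m/(1-\rho)$.*

The ratio of the two bounds depends on $\rho$ alone. The estimate is therefore uniform both in the agent's speed and in the division of work between the sides.

### 4.2. Recovering the Decomposition and the Asynchronous Limits

The response tree also gives short proofs of DY's two structural theorems. A reader interested only in the throughput may skip to Section 5.

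A vector $\pi$ of $n$ positive integers is a *parking function* if its non-decreasing rearrangement satisfies $\pi_{(i)}\le i$ for all $i$. There are $(n+1)^{n-1}$ such vectors (Konheim and Weiss 1966).

**Proposition 1 (DY, Theorem 1).** *The Hawkes cluster has the same law as the sorted times $T_0,\dots,T_{N-1}$ constructed as follows.*

1. *Draw $N$ from the Borel law $\mathrm P(N=n+1)=e^{-\rho(n+1)}(\rho(n+1))^n/(n+1)!$, for $n\ge0$.*
2. *Given $N=n+1$, draw a uniform parking function $\pi$ of length $n$.*
3. *Independently assign each $i\in\{1,\dots,n\}$ to Side $s$ with probability $\rho_s/\rho$.*
4. *Draw independent delays $\Delta_i$, with density $g_1(t)/\rho_1$ on Side 1 and $\eta g_2(\eta t)/\rho_2$ on Side 2. Set $T_0=0$ and $T_i=T_{\pi_{(i)}-1}+\Delta_i$.*

Next, let $\bar\tau^s$ be the duration obtained at $\eta=1$ by keeping the Side $s$ delays and setting the other side's delays to zero.

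**Proposition 2 (DY, Theorem 2 and Proposition 3).** *The means of $\bar\tau^1$ and $\bar\tau^2$ are positive and finite. The clusters can be coupled so that, almost surely, for all $\eta>0$,*

$$
\max\{\bar\tau^1,\ \bar\tau^2/\eta\}\;\le\;\tau\;\le\;\bar\tau^1+\bar\tau^2/\eta. \tag{1}
$$

*Hence, almost surely, $\tau\to\bar\tau^1$ as $\eta\to\infty$ and $\eta\tau\to\bar\tau^2$ as $\eta\to0$. Moreover, (1) holds with each variable replaced by its mean.*

DY prove the inequalities for the means and suggest that an almost sure version should hold.

## 5. Inverted-U Throughput from Agent Slowdown

We now let the agent's pace depend on the concurrency $\mathcal K>0$.

**Assumption 2 (Slowdown).** The synchronicity is $\eta=1/h(\mathcal K)$ for some function $h:(0,\infty)\to(0,\infty)$.

DY also require $h$ to be non-decreasing and unbounded, with $h(0)=0$ and $h(1)=1$. The main theorem needs none of these conditions. Write $\mathcal R(\mathcal K)=\mathcal K/\mathrm E[\tau(\mathcal K)]$ for the throughput.

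**Theorem 1.** *The throughput $\mathcal R$ belongs to $\mathcal N_\cap$ if and only if $h(x)/x\to\infty$ as $x\to\infty$.*

This contains both assertions of DY's Theorem 3: the inverted U is present when $h(x)/x\to\infty$, and it is absent when $h(x)/x\to c<\infty$. It also decides the cases in which $h(x)/x$ has no limit.

DY further consider a *quad-directional* model, in which a response depends on who made the preceding contribution. There, a Side $y$ contribution receives Side 1 responses at rate $g_{1,y}(t)$ and Side 2 responses at rate $\eta g_{2,y}(\eta t)$, through independent Poisson streams. Their decomposition does not apply to this model, so they study it by simulation. The first-moment argument does apply. Let $\rho_{x,y}$ and $m_{x,y}$ be the mass and first moment of $g_{x,y}$.

**Proposition 3.** *Suppose that all $\rho_{x,y}$ and $m_{x,y}$ are positive and finite, and that the matrix $Q=(\rho_{x,y})$ has spectral radius less than one. Then Theorem 1 holds for the quad-directional model, whichever side makes the initial contribution.*

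## 6. A U-Shape Along the Dimension of Interdependence

Now fix $\rho\in(0,1)$, and let $\rho_1$ vary over $(0,\rho)$ with $\rho_2=\rho-\rho_1$. Define

$$
\mathcal R^*(\rho_1)=\sup_{\mathcal K>0}\mathcal R(\mathcal K).
$$

This is DY's concurrency-maximized throughput whenever a maximizer exists.

We must say how the response functions change with $\rho_1$. The natural convention, used in DY's illustration of the U-shape, is that $g_s=\rho_sf_s$ for fixed probability densities $f_s$. We need only the weaker condition that the mean response times stay bounded.

**Assumption 3 (Bounded Mean Response Times).** There is a constant $\delta<\infty$ such that $m_s\le\delta\rho_s$ for $s=1,2$ and all $\rho_1\in(0,\rho)$.

Some such convention is implicit in DY's Theorem 4. For example, $g_s(t)=\rho_s^2e^{-\rho_st}$ has $m_s=1$, and with $h(x)=x^2$, Lemma 1 would then give $\mathcal R^*\le1/2$ for every $\rho_1$.

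**Theorem 2.** *Under Assumption 3, $\mathcal R^*\in\mathcal N_\cup$ whenever*

$$
\inf_{x>0}\frac{h(x)}{x}=0\qquad\text{and}\qquad\liminf_{x\to\infty}\frac{h(x)}{x}>0. \tag{2}
$$

*If $g_s=\rho_sf_s$ for fixed densities $f_s$, then (2) is also necessary.*

DY's Theorem 4 assumes that $h$ is strictly convex with $h(0)=h'(0)=0$ and $h(1)=1$. In that case $h(x)/x\to0$ as $x\to0$, and convexity gives $h(x)\ge x$ for $x\ge1$. Thus (2) holds, and their theorem follows.

## 7. Discussion and Conclusion

**What produces the two shapes:** Up to a bounded factor, the time per completed service is $m_1/\mathcal K+m_2h(\mathcal K)/\mathcal K$. The customer's term diverges at low concurrency, and the agent's term diverges at high concurrency exactly when the slowdown is super-linear. This gives the inverted U. When either side's share of the work vanishes, the concurrency can be chosen, under (2), to make the remaining term small. This gives the U.

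**What first moments leave undetermined:** Lemma 1 is loose when $\rho$ is near one, and it does not identify finite limits of the throughput. Proposition 2 supplies these. If $h(x)/x\to c\in(0,\infty)$, then dividing the mean version of (1) by $\mathcal K$ gives $\mathcal R(\mathcal K)\to1/(c\,\mathrm E[\bar\tau^2])$, as DY found.

**Possible directions:** Proposition 3 concerns a fixed concurrency and services that end at their last contribution. DY also simulate queues in which the concurrency fluctuates and services are closed by a stopping rule. Our arguments do not address that setting.

## Appendix A. Proofs for the Individual Interaction

### A.1. Proof of Lemma 1

Let $d_k$ be the expected latest epoch among generations $0,\dots,k$ of the tree in Remark 1. Then $d_0=0$, and $d_k\uparrow\mathrm E[\tau]$ by monotone convergence.

The initial contribution has $X\sim\mathsf{Pois}(\rho)$ responses, each of which starts an independent copy of the cluster after its delay. The latest epoch through generation $k+1$ is therefore $\max\{0,Y_1,\dots,Y_X\}$, where the $Y_j\ge0$ are i.i.d., independent of $X$, and have mean $m/\rho+d_k$. This maximum lies between $Y_1\mathbf 1\{X\ge1\}$ and $Y_1+\dots+Y_X$. Taking expectations,

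$$
(1-e^{-\rho})\left(\frac m\rho+d_k\right)\;\le\;d_{k+1}\;\le\;m+\rho d_k .
$$

By induction, the right inequality gives $d_k\le m/(1-\rho)$ for all $k$, so $\mathrm E[\tau]\le m/(1-\rho)<\infty$. Letting $k\to\infty$ in the left inequality and rearranging gives $\mathrm E[\tau]\ge(e^\rho-1)m/\rho\ge m$. ∎

### A.2. Proof of Proposition 1

Draw the ordered tree of Remark 1 before drawing any delays. Number its vertices $0,\dots,n$ in breadth-first order, and let $p_i-1$ be the parent of vertex $i$. The sequence $p=(p_1,\dots,p_n)$ is non-decreasing, with $1\le p_i\le i$. Every such sequence arises from exactly one ordered tree, obtained by attaching $i$ to $p_i-1$ and ordering siblings by their numbers.

If $\kappa_j$ entries of $p$ equal $j$, then vertex $j-1$ has $\kappa_j$ children. Hence $p$ has probability

$$
\prod_{j=1}^{n+1}\frac{e^{-\rho}\rho^{\kappa_j}}{\kappa_j!}=\frac{e^{-\rho(n+1)}\rho^n}{\prod_j\kappa_j!}.
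$$

Choose $\pi$ uniformly among the $n!/\prod_j\kappa_j!$ distinct rearrangements of $p$. Each parking function $q$ of length $n$ is a rearrangement of exactly one such $p$, so

$$
\mathrm P(N=n+1,\ \pi=q)=\frac{e^{-\rho(n+1)}\rho^n}{n!}.
$$

This does not depend on $q$, which gives step 2. Summing over the $(n+1)^{n-1}$ choices of $q$ gives step 1.

Given $N$ and $\pi$, the delays are i.i.d. with density $g/\rho$, which is the mixture specified in steps 3 and 4. Finally, $\pi_{(i)}=p_i$, so the recursion in step 4 adds each vertex's delay to the epoch of its parent. ∎

### A.3. Proof of Proposition 2

Draw the tree of Remark 1. Independently assign each response to Side $s$ with probability $\rho_s/\rho$, and give it a base delay with density $g_s/\rho_s$. Dividing the Side 2 base delays by $\eta$ produces i.i.d. delays with density $g/\rho$. This constructs the clusters for all $\eta$ at once.

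Let $A_v$ and $B_v$ be the sums of the Side 1 and Side 2 base delays on the path from the root to $v$. Then

$$
\tau=\max_v\,(A_v+B_v/\eta),\qquad\bar\tau^1=\max_vA_v,\qquad\bar\tau^2=\max_vB_v .
$$

Since $A_v,B_v\ge0$, inequality (1) follows.

Each $\bar\tau^s$ is at most the duration at $\eta=1$, so it has finite mean by Lemma 1. It is positive when the root receives a Side $s$ response, which has probability $1-e^{-\rho_s}>0$. The two limits and the bounds on the mean now follow directly from (1). ∎

## Appendix B. Proofs for the Agent's Performance

### B.1. Proof of Theorem 1

Apply Lemma 1 with $m=m_1+m_2h(\mathcal K)$ and divide by $\mathcal K$:

$$
\frac{m_1}{\mathcal K}+m_2\frac{h(\mathcal K)}{\mathcal K}\;\le\;\frac1{\mathcal R(\mathcal K)}\;\le\;\frac1{1-\rho}\left(\frac{m_1}{\mathcal K}+m_2\frac{h(\mathcal K)}{\mathcal K}\right). \tag{3}
$$

Thus $\mathcal R$ is positive and finite. As $\mathcal K\to0$, we have $m_1/\mathcal K\to\infty$, so $\mathcal R(\mathcal K)\to0$. As $\mathcal K\to\infty$, we have $m_1/\mathcal K\to0$, so $\mathcal R(\mathcal K)\to0$ if and only if $h(\mathcal K)/\mathcal K\to\infty$. ∎

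### B.2. Proof of Proposition 3

Put $r_y=\rho_{1,y}+\rho_{2,y}$ and $w_y=m_{1,y}+m_{2,y}h(\mathcal K)$. A Side $y$ contribution receives $\mathsf{Pois}(r_y)$ responses with i.i.d. (side, delay) pairs. Each response has mean delay $w_y/r_y$ and is on Side $x$ with probability $\rho_{x,y}/r_y$.

Let $d_{k,y}$ be the expected latest epoch through generation $k$ when the initial contribution is on Side $y$. Argue as in A.1, keeping only the delay of one response in the lower bound:

$$
(1-e^{-r_y})\frac{w_y}{r_y}\;\le\;d_{k+1,y}\;\le\;w_y+\sum_{x=1}^2d_{k,x}\,\rho_{x,y}.
$$

In row vectors, induction gives $d_k\le w\sum_{j\ge0}Q^j$. This series converges by the condition on the spectral radius, and it does not depend on $\mathcal K$.

Letting $k\to\infty$, we obtain constants $0<c_1\le c_2<\infty$, independent of $\mathcal K$, such that

$$
c_1\,\frac{1+h(\mathcal K)}{\mathcal K}\;\le\;\frac1{\mathcal R(\mathcal K)}\;\le\;c_2\,\frac{1+h(\mathcal K)}{\mathcal K}.
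$$

The conclusion follows as it did from (3). ∎

### B.3. Proof of Theorem 2

Assume (2), and choose $\varepsilon,x_0>0$ such that $h(x)\ge\varepsilon x$ for all $x\ge x_0$. Applying (3) separately for $\mathcal K\le x_0$ and for $\mathcal K\ge x_0$ gives

$$
0<\mathcal R^*(\rho_1)\le\max\left\{\frac{x_0}{m_1},\ \frac1{\varepsilon m_2}\right\}<\infty .
$$

For every fixed $\mathcal K$, (3) and Assumption 3 also give

$$
\mathcal R^*(\rho_1)\;\ge\;\frac{1-\rho}{\delta}\cdot\frac{\mathcal K}{\rho_1+\rho_2h(\mathcal K)} .
$$

The last fraction tends to $\mathcal K/\rho$ as $\rho_1\to\rho$, and to $\mathcal K/(\rho h(\mathcal K))$ as $\rho_1\to0$. Each limit can be made arbitrarily large by the choice of $\mathcal K$, the second because $\inf_x h(x)/x=0$. Hence $\mathcal R^*\to\infty$ at both ends of $(0,\rho)$, and $\mathcal R^*\in\mathcal N_\cup$.

For necessity, let $g_s=\rho_sf_s$. If the first condition in (2) fails, then there is an $\varepsilon>0$ such that $h(x)\ge\varepsilon x$ for all $x>0$. By (3), $\mathcal R^*\le1/(\varepsilon m_2)$. This bound stays finite as $\rho_1\to0$, because $m_2\to\rho\int_0^\infty tf_2(t)\,\mathrm dt>0$.

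If the second condition fails, then $h(x_n)/x_n\to0$ along some sequence $x_n\to\infty$. By (3), $\mathcal R(x_n)\to\infty$, so $\mathcal R^*$ is infinite. In either case, $\mathcal R^*\notin\mathcal N_\cup$. ∎
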